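\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\rank}{rank}

\title[Optimal linear sofic approximations via companion blocks]
{Optimal linear sofic approximations via the rational canonical form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a countable group that is linear sofic over a field $F$. For $F$ of
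characteristic zero, Mallahi-Karai and Mohammadi Yekta proved that $G$ is
$1/2$-linear sofic, that this constant is optimal, and that $G$ is $1$-linear
sofic if it has no torsion. We give a short proof of their theorem. It replaces
the estimates for random walks and for Jordan blocks by one tensor identity and
the rational canonical form. The proof is valid over every field. It also gives
the sharp constant $1-1/p$ for groups with no non-trivial element of order less
than a prime $p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A metric approximation of a countable group $G$ is a sequence of maps from $G$
to groups with bi-invariant metrics, which become multiplicative in the limit
and keep each non-trivial element away from the identity. Symmetric groups with
the normalized Hamming metric lead to the sofic groups of Gromov \cite{Gromov}
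and Weiss \cite{Weiss}. The linear sofic groups of Arzhantseva and
P\u{a}unescu \cite{AP17} arise when the targets are the groups $\GL_d(F)$ over
a field $F$, with the metric
\[
\rho(A,B)=\frac1d\rank(A-B).
\]
We work with the quantitative form of this notion given in \cite{MKMY}.

\begin{definition}\label{def}
Let $S\subseteq G$ be finite, $\delta>0$ and $\kappa'\ge0$. An
$(S,\delta,\kappa')$-map over $F$ is a map $\phi\colon S\to\GL_d(F)$, for some
$d\ge1$, such that
\begin{enumerate}
\item[(AH)] $\rho(\phi(gh),\phi(g)\phi(h))<\delta$ whenever $g,h,gh\in S$;
\item[(D)] $\rho(\phi(g),\Id)\ge\kappa'$ whenever $g\in S$ and $g\neq e$.
\end{enumerate}
For $0<\kappa\le1$, the group $G$ is $\kappa$-linear sofic over $F$ if such
maps exist for all $S$, all $\delta$ and all $\kappa'<\kappa$. It is linear
sofic over $F$ if this holds for some $\kappa>0$, and then $\kappa_F(G)$
denotes the supremum of these $\kappa$.
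\end{definition}

\subsection{Amplification}
To amplify an approximation is to increase the separation in (D) while keeping
control of the error in (AH). For sofic groups, Elek and Szab\'o \cite{ES}
showed that Cartesian powers push the separation arbitrarily close to $1$. The
rank metric is harder to handle, because $\rho(A\otimes A,\Id)$ is not
determined by $\rho(A,\Id)$. By following the eigenvalues and the Jordan blocks
of tensor powers, Arzhantseva and P\u{a}unescu obtained the constant $1/4$ over
$\CC$ \cite[Section~5]{AP17}. Stolz adapted their method to arbitrary fields,
with the constant $1/8$ \cite[Theorem~3.13]{Stolz}.

The optimal constants in characteristic zero were found by Mallahi-Karai and
Mohammadi Yekta \cite{MKMY}. They start from the constant $1/4$ and distinguish
two cases. In one, the eigenvalues of tensor powers are viewed as a random walk
on $\CC^*$, which is controlled by the Kolmogorov--Rogozin inequality, Fourier
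analysis and Kneser's theorem. In the other, Jordan blocks are counted by means
of the Clebsch--Gordan formula and trigonometric integrals. That formula
requires characteristic zero, and the case of positive characteristic is left
open in \cite[Remark~5.2]{MKMY}.

\subsection{Statement of results}
Our purpose is to give an elementary proof of the following theorem. For
$F=\CC$ it is the main theorem of \cite{MKMY}.

\begin{thm}\label{main}
Let $F$ be any field, and suppose that the countable group $G$ is linear sofic
over $F$.
\begin{enumerate}
\item If $G$ has no torsion, it is $1$-linear sofic over $F$.
\item In all cases $G$ is $1/2$-linear sofic over $F$, and no larger constant
is valid for all such $G$.
\end{enumerate}
\end{thm}

The two parts are the cases $p\to\infty$ and $p=2$ of a single statement, which
is the one we prove. We write $\ZZ_p$ for the cyclic group with $p$ elements.

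\begin{thm}\label{main2}
Let $F$ be any field and $p$ a prime.
\begin{enumerate}
\item A countable group that is linear sofic over $F$, and has no non-trivial
element of order less than $p$, is $(1-1/p)$-linear sofic over $F$.
\item The group $G=\bigoplus_{\NN}\ZZ_p$ is linear sofic over $F$, and
$\kappa_F(G)=1-1/p$.
\end{enumerate}
\end{thm}

We are not aware of an earlier proof of Theorem~\ref{main} in positive
characteristic, or of Theorem~\ref{main2}(1) for odd $p$.

Here is the idea. Suppose that $A,A^2,\dots,A^{r-1}$ are all far from the
identity, and put $B=(A\oplus\Id)^{\otimes(r-1)}$. A tensor identity shows that
$f(B)$ is far from zero for every monic polynomial $f$ of degree less than $r$.
But one such polynomial kills all the blocks of size less than $r$ in the
rational canonical form of $B$. So the blocks of size at least $r$ fill a
definite fraction of the space. The tensor product of such a block with any
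invertible matrix is at distance at least $1-1/r$ from the identity, and
products of this kind fill almost all of a high tensor power of $B$. A
companion block may be large because it has many distinct eigenvalues or
because it has a large Jordan block. We never need to know which, and this is
why the two cases of \cite{MKMY} do not arise. No earlier amplification theorem
is used.

Several ingredients come from earlier work. Padding with an identity block
before taking tensor products appears in \cite{MKMY} and \cite{AB}, and the
enlargement of $S$ by powers of its elements is taken from \cite{MKMY}.
Lemma~\ref{poly} is a quantitative form, for a single matrix, of the principle
that the tensor powers of a faithful representation of a group are jointly
faithful on its group algebra. See Steinberg \cite{Steinberg}, and
\cite[Section~7]{AP17} for the rank metric. Lemma~\ref{absorb} is an elementary
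relative of the count of Jordan blocks in a tensor product that is used in
\cite{AP17,Stolz,HS}. The way we combine the two lemmas is modelled on the
representation theory of finite groups, where free summands appear in sums of
tensor powers of a faithful module and persist under further tensor products;
see \cite{BK,BS}. The argument for optimality is that of
\cite[Section~6]{MKMY} in condensed form.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:blocks} proves the
amplification estimate for one matrix. In Section~\ref{sec:proof} we deduce the
lower bounds in Theorems~\ref{main} and~\ref{main2}, and in
Section~\ref{sec:opt} we show that they are optimal.

\section{Preliminaries and notation}\label{sec:prelim}

All matrices have entries in a fixed field $F$. For a $d\times d$ matrix $X$
put $\rho(X)=\rank(X)/d$, so that $\rho(A,B)=\rho(A-B)$. Then
\[
\rho(X+Y)\le\rho(X)+\rho(Y),\qquad \rho(X\otimes Y)=\rho(X)\rho(Y),
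\]
and $\rho(X)$ does not change when $X$ is multiplied on either side by an
invertible matrix. The value of $\rho$ on a direct sum is the average of its
values on the summands, weighted by their sizes. Up to similarity, the tensor
product is commutative and distributes over direct sums.

\subsection{The amplifying homomorphism}
For $N\ge1$ we use the homomorphism
\[
\Psi_N\colon\GL_d(F)\to\GL_{(2d)^N}(F),\qquad
\Psi_N(A)=(A\oplus\Id_d)^{\otimes N}.
\]
The telescoping identity
$X^{\otimes N}-Y^{\otimes N}
=\sum_{i=1}^N Y^{\otimes(i-1)}\otimes(X-Y)\otimes X^{\otimes(N-i)}$
gives
\begin{equation}\label{lip}
\rho(\Psi_N(A),\Psi_N(A'))\le N\rho(A,A').
\end{equation}

\subsection{The rational canonical form}
The companion matrix $C$ of a monic polynomial $f\in F[t]$ of degree $s\ge1$ is
the matrix of multiplication by $t$ on $F[t]/(f)$ in the basis $e_i=t^{i-1}$,
$1\le i\le s$. Thus $f(C)=0$, and $Ce_i=e_{i+1}$ for $i<s$. We need the
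following textbook theorem \cite[Chapter~XIV, \S2]{Lang}.

\begin{theorem}[Rational canonical form]\label{rcf}
Every square matrix over $F$ is similar to a direct sum
$C_1\oplus\dots\oplus C_k$, where $C_i$ is the companion matrix of a monic
polynomial $f_i\in F[t]$ and $f_1\mid f_2\mid\dots\mid f_k$.
\end{theorem}

\section{Companion blocks under tensor powers}\label{sec:blocks}

This section is the core of the proof. Note that the bound below does not
depend on the dimension~$d$.

\begin{theorem}\label{amp}
Let $r\ge2$ be an integer, $0<c\le1$ and $\beta=(c/2)^{r-1}$. Suppose that
$A\in\GL_d(F)$ satisfies $\rho(A^j,\Id)\ge c$ for $1\le j<r$. Then for all
$n\ge1$,
\[
\rho\bigl(\Psi_{n(r-1)}(A),\Id\bigr)\ge
\Bigl(1-\frac1r\Bigr)\bigl(1-(1-\beta)^n\bigr).
\]
\end{theorem}

The first of our two lemmas will produce large companion blocks, and the second
shows why they are useful.

\begin{lemma}\label{poly}
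Under the hypotheses of Theorem~\ref{amp}, the matrix $B=\Psi_{r-1}(A)$
satisfies $\rho(f(B))\ge\beta$ for every monic $f\in F[t]$ of degree less than
$r$.
\end{lemma}

\begin{proof}
Write $f=\sum_{i=0}^m a_it^i$ with $a_m=1$, and index the $r-1$ tensor factors
by $J=\{0,\dots,r-1\}\setminus\{m\}$. For $T\subseteq J$ put
\[
A_T=\bigotimes_{j\in J}
\begin{cases}A,&j\in T,\\ \Id_d,&j\notin T,\end{cases}
\qquad\qquad
U_T=\bigotimes_{j\in J}
\begin{cases}\Id_d,&j\in T,\\ -A^j,&j\notin T.\end{cases}
\]
Expanding the product, we have
$\bigotimes_{j\in J}(A^i-A^j)=\sum_{T}(A_T)^i\,U_T$ for every $i\ge0$. If
$i<m$, the left side vanishes because of the factor with $j=i$. Multiplying by
$a_i$ and summing over $0\le i\le m$ therefore gives
\begin{equation}\label{identity}
\bigotimes_{j\in J}(A^m-A^j)=\sum_{T\subseteq J}f(A_T)\,U_T .
\end{equation}
Each factor on the left has $\rho(A^m-A^j)=\rho(A^{|m-j|},\Id)\ge c$. Hence
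\[
c^{r-1}\le\sum_{T\subseteq J}\rho(f(A_T))=2^{r-1}\rho(f(B)),
\]
where the equality holds because $B$ is similar to the direct sum of the
$2^{r-1}$ matrices $A_T$, which all have the same size.
\end{proof}

\begin{lemma}\label{absorb}
If $C$ is a companion matrix of size $s$ and $Y\in\GL_\ell(F)$, then
$\rho(C\otimes Y-\Id)\ge1-1/s$.
\end{lemma}

\begin{proof}
Let $v=e_1\otimes w_1+\dots+e_i\otimes w_i$ with $i<s$ and $w_i\ne0$. The
$e_{i+1}$-component of $(C\otimes Y)v-v$ is $Yw_i\neq0$. So $C\otimes Y-\Id$ is
injective on $\langle e_1,\dots,e_{s-1}\rangle\otimes F^\ell$, a subspace of
dimension $(s-1)\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{amp}]
Apply Theorem~\ref{rcf} to $B=\Psi_{r-1}(A)$. The blocks $C_i$ are invertible
because $B$ is. Call a block \emph{short} if its size is less than $r$, and
\emph{long} otherwise. Let $f$ be the last $f_i$ of degree less than $r$, or
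$f=1$ if there is none. By divisibility, $f$ annihilates every short block. So
the long blocks occupy a fraction at least $\rho(f(B))$ of the dimension, and
$\rho(f(B))\ge\beta$ by Lemma~\ref{poly}.

Now $\Psi_{n(r-1)}(A)=B^{\otimes n}$ is similar to the direct sum of all the
products $C_{i_1}\otimes\dots\otimes C_{i_n}$. Those with only short factors
occupy a fraction at most $(1-\beta)^n$ of the dimension. Each of the others is
similar to $C\otimes Y$ with $C$ long and $Y$ invertible, so by
Lemma~\ref{absorb} its distance from the identity is at least $1-1/r$. Taking
the weighted average over the summands completes the proof.
\end{proof}

\section{Proof of the lower bounds in Theorems~\ref{main}
and~\ref{main2}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main2}(1)]
Let $G$ be a group as in the statement. Fix a finite set $S\subseteq G$, a
number $\delta>0$ and $0\le\kappa'<1-1/p$. Put
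\[
\overline S=\{g^j: g\in S,\ 1\le j<p\}.
\]
As $G$ is linear sofic, there is $c\in(0,1/2]$ such that
$(\overline S,\delta_0,2c)$-maps exist for all $\delta_0>0$. Let
$\beta=(c/2)^{p-1}$ and choose $n\ge1$ with
$(1-1/p)(1-(1-\beta)^n)\ge\kappa'$. Then set $N=n(p-1)$ and
$\delta_0=\min(\delta/N,\,c/p)$, and take an $(\overline S,\delta_0,2c)$-map
$\phi_0$. We claim that the restriction of $\Psi_N\circ\phi_0$ to $S$ is an
$(S,\delta,\kappa')$-map.

Condition (AH) follows from \eqref{lip}, since $\Psi_N$ is a homomorphism and
$N\delta_0\le\delta$. To check (D), let $g\in S\setminus\{e\}$ and
$A=\phi_0(g)$. For $1\le j<p$, induction on $j$ using (AH) for $\phi_0$ gives
$\rho(A^j,\phi_0(g^j))\le(j-1)\delta_0\le c$. Since $g^j\ne e$, it follows that
\[
\rho(A^j,\Id)\ge\rho(\phi_0(g^j),\Id)-c\ge c .
\]
Theorem~\ref{amp} with $r=p$ now gives $\rho(\Psi_N(A),\Id)\ge\kappa'$.
\end{proof}

For $p=2$ the hypothesis on orders is vacuous, so every linear sofic group is
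$1/2$-linear sofic. A torsion-free linear sofic group satisfies the hypothesis
for every $p$, so it is $1$-linear sofic. This proves Theorem~\ref{main} apart
from the optimality of $1/2$.

\begin{remark}
The constant $c$ above may depend on $\overline S$. The proof therefore applies
unchanged if linear soficity is defined as in \cite{AP17}, by an embedding in a
metric ultraproduct, where the separation is initially allowed to depend on the
group element \cite[Proposition~4.4]{AP17}.
\end{remark}

\section{Stability and the optimality of the constants}\label{sec:opt}

An approximate representation of a finite group is an exact one on a subspace
of small codimension. This observation, followed by averaging over the group,
gives the upper bound; compare \cite[Propositions~6.2 and~6.4, and
Theorem~3]{MKMY}.

\begin{proposition}\label{upper}
Let $H=\ZZ_p^k$ with $p$ prime, and let $q=p^k$. If there is an
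$(H,\delta,\kappa')$-map over $F$, then
\[
(q-1)\kappa'\le q-\frac qp\,(1-q^2\delta).
\]
\end{proposition}

\begin{proof}
Write $H$ multiplicatively, let $\phi\colon H\to\GL_d(F)$ be such a map, and
put
\[
W=\bigcap_{g,h\in H}\ker\bigl(\phi(g)\phi(h)-\phi(gh)\bigr).
\]
By (AH), $\dim W\ge(1-q^2\delta)d$. For $w\in W$ and $g,h,x\in H$, both
$\phi(g)\phi(h)\phi(x)w$ and $\phi(gh)\phi(x)w$ equal $\phi(ghx)w$. Hence
$\phi(x)W=W$, and $\psi(g)=\phi(g)|_W$ defines a representation of $H$. We
claim that
\begin{equation}\label{average}
\sum_{g\in H}\dim\ker(\psi(g)-\Id)\ge\frac qp\dim W .
\end{equation}
If $F$ has characteristic $p$, then $(\psi(g)-\Id)^p=0$, so each term is at
least $(\dim W)/p$. Otherwise, pass to the algebraic closure of $F$, which
changes no rank. There $\psi$ is a sum of $\dim W$ characters with values in
the $p$-th roots of unity, and each of them is trivial on at least $q/p$
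elements of $H$. This proves \eqref{average}. Together with (D) it gives
\[
(q-1)\kappa'\le\sum_{g\in H}\rho(\phi(g),\Id)
\le q-\frac qp\cdot\frac{\dim W}{d}
\le q-\frac qp\,(1-q^2\delta). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(2)]
Each finite subset of $G=\bigoplus_{\NN}\ZZ_p$ lies in a finite subgroup. In
the regular representation of that subgroup, a non-trivial element permutes the
basis in cycles of length $p$, so its distance from the identity is $1-1/p$.
Thus $G$ is $(1-1/p)$-linear sofic. Conversely, $G$ contains $\ZZ_p^k$ for
every $k\ge1$, and letting $\delta\to0$ in Proposition~\ref{upper} gives
\[
\kappa_F(G)\le\kappa_F(\ZZ_p^k)\le\frac{p^k}{p^k-1}\Bigl(1-\frac1p\Bigr).
\]
Now let $k\to\infty$.
\end{proof}

The case $p=2$ shows that $1/2$ is optimal, and completes the proof of
Theorem~\ref{main}.

\begin{thebibliography}{MKMY21}

\bibitem[AB26]{AB}
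V.~Alekseev and H.~Bradford,
\emph{Sofic actions, halo products, and metric approximations of groups},
arXiv:2601.18742.

\bibitem[AP17]{AP17}
G.~Arzhantseva and L.~P\u{a}unescu,
\emph{Linear sofic groups and algebras},
Trans. Amer. Math. Soc. \textbf{369} (2017), 2285--2310.

\bibitem[BK72]{BK}
R.~M.~Bryant and L.~G.~Kov\'acs,
\emph{Tensor products of representations of finite groups},
Bull. London Math. Soc. \textbf{4} (1972), 133--135.

\bibitem[BS19]{BS}
D.~Benson and P.~Symonds,
\emph{The non-projective part of the tensor powers of a module},
arXiv:1902.02895.

\bibitem[ES05]{ES}
G.~Elek and E.~Szab\'o,
\emph{Hyperlinearity, essentially free actions and $L^2$-invariants. The sofic
property}, Math. Ann. \textbf{332} (2005), 421--441.

\bibitem[Gro99]{Gromov}
M.~Gromov,
\emph{Endomorphisms of symbolic algebraic varieties},
J. Eur. Math. Soc. \textbf{1} (1999), 109--197.

\bibitem[HS18]{HS}
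B.~Hayes and A.~W.~Sale,
\emph{Metric approximations of wreath products},
Ann. Inst. Fourier \textbf{68} (2018), 423--455.

\bibitem[Lan02]{Lang}
S.~Lang,
\emph{Algebra}, revised 3rd ed., Graduate Texts in Mathematics 211,
Springer, 2002.

\bibitem[MKMY21]{MKMY}
K.~Mallahi-Karai and M.~Mohammadi Yekta,
\emph{Optimal linear sofic approximations of countable groups},
arXiv:2112.10111.

\bibitem[Ste62]{Steinberg}
R.~Steinberg,
\emph{Complete sets of representations of algebras},
Proc. Amer. Math. Soc. \textbf{13} (1962), 746--747.

\bibitem[Sto13]{Stolz}
A.~Stolz,
\emph{Properties of linearly sofic groups},
arXiv:1309.7830.

\bibitem[Wei00]{Weiss}
B.~Weiss,
\emph{Sofic groups and dynamical systems},
Sankhy\=a Ser. A \textbf{62} (2000), 350--359.

\end{thebibliography}

\end{document}
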